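\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ee}{\varepsilon}
\newcommand{\bi}{{\bar\imath}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\title[A criterion for selflessness]{A criterion for selflessness of reduced amalgamated free products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize selflessness of a reduced amalgamated free product $A=A_1*_BA_2$ with a faithful state, assuming only a mild growth condition on reduced words. The algebra is selfless if and only if it is simple, it has no tracial state other than the given state, and the positive elements of $B$ satisfy a weak form of Cuntz comparison in $A$. No Avitzour unitaries, centralizer conditions, malnormality, exactness or rapid decay are assumed. The condition on $B$ is automatic if $B$ is finite dimensional, lies in a selfless subalgebra, or is weakly malnormal in a suitable sense. We deduce the same criterion for HNN extensions.
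\end{abstract}
\maketitle

\section{Introduction}

Bass--Serre theory \cite{Ser} reduces many questions about an amalgamated free product of groups to the geometry of a tree and to the stabilizers of its vertices and edges. The $C^*$-algebraic counterpart of this construction is Voiculescu's reduced amalgamated free product \cite{Voi}. Its simplicity and its traces were studied by McClanahan \cite{McC} and Ivanov \cite{Iva}, following Avitzour's work on free products \cite{Avi}. Here we study comparison of positive elements, and we show that for simple monotracial products any failure of comparison is already visible on the amalgam.

The natural framework is Robert's notion of selflessness \cite{Rob1}, which in the tracial case implies strict comparison and stable rank one. It is now known for many group algebras \cite{AGKP,Oza,ACW} and free products \cite{HKR,FKOP,HKPR}. For amalgamated free products, Gao, Kunnawalkam Elayavalli, Patchell and Teryoshin \cite{GKPT} proved that the inclusion $C^*(a,b,c)\subset A_1*_BA_2$ is selfless whenever $a\in A_1$ and $b,c\in A_2$ are unitaries centralizing the state such that
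\begin{equation}\label{eq:old}
E(a)=E(b)=E(c)=E(c^*b)=0\qquad\text{and}\qquad a^*Ba\perp B .
\end{equation}
They left open the problem of finding optimal conditions for selflessness, and raised the question of whether ideals and additional traces are the only obstructions. Our main result is a necessary and sufficient condition.

Throughout, $(A,E)=(A_1,E_1)*_B(A_2,E_2)$ is a reduced amalgamated free product of unital $C^*$-algebras, $A_i^\circ=\ker E_i$, and $\rho=\rho\circ E$ is a faithful state on $A$, not necessarily tracial. We write $d_\rho(x)=\lim_n\rho(x^{1/n})$, and $\precsim$ denotes Cuntz subequivalence in matrices over $A$. For $m\ge1$, consider the following condition.
\begin{itemize}
\item[$(\mathrm C_m)$] For every $\ee>0$ there is $\delta>0$ such that $b\precsim c^{\oplus m}$ whenever $b,c\in B_+$ satisfy $d_\rho(b)<\delta$ and $d_\rho(c)>\ee$.
\end{itemize}
We call the product \emph{branching} if, roughly, both halves of its Bass--Serre tree grow faster than quadratically; see Definition \ref{def:branching}.

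\begin{theorem}\label{thm:main}
If $A=A_1*_BA_2$ is branching, then the following are equivalent.
\begin{enumerate}
\item $(A,\rho)$ is selfless.
\item $A$ is simple, has no tracial state other than $\rho$, and $(\mathrm C_1)$ holds.
\item $A$ is simple, has no tracial state other than $\rho$, and $(\mathrm C_m)$ holds for some $m$.
\end{enumerate}
\end{theorem}

Some nondegeneracy has to be assumed. If $A_2=B=\C$, then $A=A_1$ could be one of Villadsen's simple monotracial algebras of higher stable rank \cite{Vil}. The next result shows that branching is a mild assumption. Let $d_i\in[0,\infty]$ be the supremum of the numbers $d$ for which there is a finite family $(a_j)$ in $A_i^\circ$ with $[E(a_j^*a_k)]_{j,k}\le1$ and $\sum_jE(a_j^*a_j)\ge d$. When $\rho$ is a trace, let $N\subset M_i\subset M$ be the weak closures of $B\subset A_i\subset A$, and put $[M_i:N]=\dim_NL^2(M_i)$ if $N$ is a factor. We use the convention $0\cdot\infty=0$.

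\begin{theorem}\label{thm:branching}
The product $A_1*_BA_2$ is branching in each of the following cases.
\begin{enumerate}
\item $d_1d_2>1$.
\item $\rho$ is a trace, $N$ is a factor, and $([M_1:N]-1)([M_2:N]-1)>1$.
\item $\rho$ is a trace, the basic construction $\langle M,e_N\rangle$ has no $A$-central state, and no central projection $z\in N$ satisfies $zA_1^\circ z=0=(1-z)A_2^\circ(1-z)$.
\end{enumerate}
\end{theorem}

The first half of \eqref{eq:old} gives $d_1\ge1$ and $d_2\ge2$, so it is a special case of (1). By (3), the only tracial products left out are those which are amenable relative to the amalgam and those which have a projection $z$ as above. Such a projection is the analogue of an invariant orientation of the tree towards a vertex or an end.

In many cases the condition on the amalgam holds automatically, and ideals and traces are indeed the only obstructions.

\begin{corollary}\label{cor:main}
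Assume one of the following.
\begin{enumerate}
\item The product is branching and $B$ is finite dimensional.
\item The product is branching and $B\subset D\subset A$ with $(D,\rho|_D)$ selfless. For instance, $D$ may be $B$, $A_1$ or $A_2$.
\item $B\ne\C$, there is a unitary $a\in A_1^\circ$ with $E(a^*xa)=\rho(x)$ for all $x\in B$, and there is $b\in A_2^\circ$ with $E(b^*b)$ invertible.
\end{enumerate}
Then $(A,\rho)$ is selfless if and only if $A$ is simple and has no tracial state other than $\rho$. If in (3) the elements $a$ and $b$ are unitaries centralizing $\rho$, then $(A,\rho)$ is selfless.
\end{corollary}

For a unitary $a$ centralizing $\rho$, the identity in (3) is a restatement of $a^*Ba\perp B$. So when $B\neq\C$, the unitary $c$ in \eqref{eq:old} is not needed for the selflessness of $A$. We also obtain a criterion for reduced HNN extensions.

\begin{theorem}\label{thm:hnn}
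Let $\rho$ be a faithful state on a unital $C^*$-algebra $C$, let $B_{\pm1}\subset C$ be unital subalgebras with $\rho$-preserving expectations $E_{\pm1}$, and let $\theta\colon B_1\to B_{-1}$ be a $\rho$-preserving isomorphism. Suppose that for $j=\pm1$ the elements $E_j(x^*x)$, $x\in\ker E_j$, generate $B_j$ as an ideal. Then $H=\mathrm{HNN}(C,\theta,B_1,B_{-1})$ is selfless if and only if it is simple, has no tracial state other than its canonical state, and $B_1\subset H$ satisfies $(\mathrm C_1)$.
\end{theorem}

The proof of Theorem \ref{thm:main} does not use Ozawa's PHP property. We prove Cuntz comparison directly and then apply theorems of Robert \cite{Rob2} and Ozawa \cite{Oza}. For $x\in A$, let $\|x\|_{\ell^1}$ be the sum of the $2$-norms of its homogeneous components. Using the tree, we show that an element of small $\ell^1$-norm lies below any prescribed nonzero positive element, up to errors coming from $B$. The main step is to pass from small trace to small $\ell^1$-norm, with no control on word length. We do this by a random iteration, in which the trace of the error decays much faster than its derivative grows.

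We end with some remarks on earlier work. The half-tree projections that we use generate Hasegawa's compactified Bass--Serre tree \cite{Has}, which was applied to selflessness by Klisse and Pagliero \cite{KP}. Lemma \ref{lem:hardy} is an elementary estimate of the kind found in \cite{RX,MR}. The derivation in Section \ref{sec:iteration} is a version of the free product derivation of Peterson \cite{Pet}. The iteration is modelled on augmenting path arguments such as those of Lyons--Nazarov \cite{LN} and Downarowicz--Zhang \cite{DZ}, and the reduction of strict comparison to elements of small trace is a familiar idea, cf.\ \cite{KR}. Random sums of words are used by Amrutam, Chen and Wasilewski \cite{ACW} to prove selflessness from spectral gap and rapid decay. Flores, Hayes, Manzoor and Schafhauser \cite{FHMS} extended the theorem of \cite{GKPT} to algebras with center, keeping fiberwise versions of both conditions in \eqref{eq:old}. Unlike \cite{GKPT,FHMS}, our results concern the algebra $A$ itself and not inclusions of subalgebras.

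\section{Preliminaries on selfless $C^*$-algebras and reduced words}

A $C^*$-probability space $(D,\varphi)$ is \emph{selfless} if the diagonal embedding into some norm ultrapower $D^{\mathcal U}$ extends to a state-preserving embedding of the reduced free product $D*C(\T)$. We only use the following characterization. Part (1) is \cite[Theorem 3.1]{Rob1} together with \cite[Theorem 1.1]{Rob2}. Part (2) is \cite{Rob1,Gou} together with \cite[Theorem 3]{Oza}.

\begin{theorem}\label{thm:char}
Let $\varphi$ be a faithful state on a unital $C^*$-algebra $D$.
\begin{enumerate}
\item If $\varphi$ is a trace, then $(D,\varphi)$ is selfless if and only if $D$ is infinite dimensional, simple and monotracial, and has strict comparison: $d_\varphi(a)<d_\varphi(b)$ implies $a\precsim b$ for positive matrices $a,b$ over $D$.
\item If $\varphi$ is not a trace, then $(D,\varphi)$ is selfless if and only if $D$ is simple and purely infinite.
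\end{enumerate}
\end{theorem}

The next two statements are from \cite[Lemma 2.1]{Haa} and \cite{HZ}, respectively.

\begin{lemma}\label{lem:avg}
Let $D$ be a unital $C^*$-algebra.
\begin{enumerate}
\item If $D$ has no tracial state, then for every $\ee>0$ there are finitely many $u_j\in D$ with $\sum u_j^*u_j=1$ and $\sum u_ju_j^*\le\ee$.
\item If $D$ is simple with a unique tracial state $\tau$, then $\tau(x)1$ lies in the closed convex hull of the unitary conjugates of $x$, for every $x\in D$.
\end{enumerate}
\end{lemma}

We use some standard facts without comment. If $a=a^*$, $b\ge0$ and $a\le b+\ee$, then $(a-\ee)_+\precsim b$. We have $a+b\precsim a\oplus b$ for $a,b\ge0$, and $(y^*y-\ee)_+$ is Cuntz equivalent to $(yy^*-\ee)_+$. If $A$ is simple and infinite dimensional, Glimm's lemma gives, in any nonzero hereditary subalgebra of $M_k(A)$, any number of orthogonal equivalent nonzero positive elements. In particular, for nonzero $h\in M_k(A)_+$ and $n\ge1$ there is a nonzero $h'\in A_+$ with $h'^{\oplus n}\precsim h$.

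Let $\cA_0$ be the $*$-algebra generated by $A_1$ and $A_2$. Write $\bi=3-i$. For $l\ge1$, let $W^i_l$ be the span of the reduced words of length $l$ whose \emph{last} letter is in $A_i^\circ$. Put $W^i=\sum_{l\ge1}W_l^i$ and $W_0^i=B$. Then $\cA_0=B\oplus W^1\oplus W^2$. We represent $A$ on $\cH=L^2(A,\rho)$, with $\|x\|_2=\rho(x^*x)^{1/2}$. For $x\in A$, let $x_l\in\cH$ be its component of length $l$, and set
\[
\|x\|_{\ell^1}=\sum_{l\ge0}\|x_l\|_2 .
\]
The \emph{Gram matrix} of a finite family $(w_\mu)$ is $[E(w_\mu^*w_\nu)]_{\mu,\nu}$.

Let $P_2\in\mathbb B(\cH)$ be the projection onto the closed span of the reduced words whose \emph{first} letter is in $A_1^\circ$, and let $P_1=1-P_2$. These projections commute with $B$, and $aP_i=P_\bi aP_i$ for $a\in A_i^\circ$. Hence $P_ixP_i=E(x)P_i$ for $x\in A_i$.

\begin{lemma}\label{lem:words}
Fix $i\in\{1,2\}$.
\begin{enumerate}
\item If $v,w\in W^i_l$, then $P_iv^*wP_i=E(v^*w)P_i$.
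\item Let $(v_\mu)$ be a family in $W_l^i$ with Gram matrix at most $\kappa$, and let $u\in W^i_{l+m}$, where $l\geq1$, $m\ge0$. Then $P_iv_\mu^*uP_i=\zeta_\mu P_i$ for some $\zeta_\mu\in W^i_m$ with $\sum_\mu\|\zeta_\mu\|_2^2\le\kappa\|u\|_2^2$.
\item For $a\in\cA_0$ there are finitely many $r_j,r_j'\in\cA_0$ such that, for every $w\in W^i$, the component of $aw$ in $B\oplus W^\bi$ is $\sum_jr_jE(r_j'w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows by induction on $l$.

In (2), if $m$ is odd then $v_\mu P_i$ and $uP_i$ have orthogonal ranges, and we take $\zeta_\mu=0$. If $m$ is even, write $u=\sum u'u''$ with $u'\in W^i_l$ and $u''\in W^i_m$. Since $u''P_i=P_iu''P_i$, we can take $\zeta_\mu=\sum E(v_\mu^*u')u''$. The element $s=\sum v_\mu\zeta_\mu$ satisfies $\rho(s^*u)=\sum\|\zeta_\mu\|_2^2$ and $\|s\|_2^2\le\kappa\sum\|\zeta_\mu\|_2^2$. The bound follows from the Cauchy--Schwarz inequality.

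For (3), note that $xv-E(xv)\in W^i$ for $x\in A_1\cup A_2$ and $v\in W^i$. If $aw=v+\sum r_jE(r_j'w)$ with $v\in W^i$, then
\[
xaw=\big(xv-E(xv)\big)+E(xaw)+\sum_j\big(xr_j-E(xr_j)\big)E(r_j'w).
\]
By induction, every $a\in\cA_0$ admits $r_j,r_j'$ with $aw-\sum r_jE(r_j'w)\in W^i$ for all $w\in W^i$. Now discard the $W^i$-component of each $r_j$.
\end{proof}

Finally, $(g_\mu)$ always denotes a family of independent random variables, uniformly distributed on $\T$, and $\EE$ denotes the mean. The variables $\bar g_\mu g_\nu$ with $\mu\ne\nu$ are centered and orthonormal.

\section{Proofs of main results}

\subsection{Branching}

\begin{definition}\label{def:branching}
The product $A_1*_BA_2$ is \emph{branching} if there is $\gamma>0$ with the following property. For every $\ee>0$ and finite $F\subset\cA_0$, there are $L\ge1$, a self-adjoint $\beta\in B$ with $\rho(\beta)\ge\gamma$, and, for each $i=1,2$, a finite family $(w_\mu)$ in $W_1^i\cup\dots\cup W_L^i$ such that
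\begin{enumerate}[label=\textup{(B\arabic*)}]
\item $\beta\le\sum_\mu E(w_\mu^*w_\mu)\le1$;
\item the Gram matrix of $(w_\mu)$ is at most $\ee^2/L^2$;
\item $\sum_\mu\|E(rw_\mu)\|_2^2\le\ee^2/L$ for all $r\in F$.
\end{enumerate}
\end{definition}

Conditions (B1) and (B2) give $\gamma\le\ee^2\dim A$, so a branching product is infinite dimensional.

\begin{proof}[Proof of Theorem \ref{thm:branching}]
In case (1), choose families in $A_1^\circ$ and $A_2^\circ$ as in the definition of $d_i$, with constants whose product is $d>1$. Form all alternating words of length $L=2n$ in these letters that end in $A_i^\circ$. By induction, their Gram matrix is at most $1$ and the sum $\omega$ of its diagonal entries is at least $d^n$. Multiply the words on the right by $\omega^{-1/2}$. Then (B1) holds with $\beta=1$, and the Gram matrix is at most $d^{-n}$. For large $n$ we get (B2), and the sums in (B3) vanish.

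Now let $\rho$ be a trace. Identify the center of $N$ with $Z=L^\infty(\Omega)$ and let $E_Z\colon M\to Z$ be the trace-preserving expectation. Let $\Tr_Z$ be the extended center-valued trace of $\langle M,e_N\rangle$, normalized by $\Tr_Z(xe_Nx^*)=E_Z(x^*x)$, and let $\Tr=\rho\circ\Tr_Z$. Let $Q_{i,n}$ be the projection onto the closure of $W^i_1+\dots+W^i_n$. Put $Q_i=\sup_nQ_{i,n}$ and $D_{i,n}=\Tr_Z(Q_{i,n})$. If $p\in Z$ is a projection and $D_{i,n}\ge Kp$ for an integer $K$, then comparison of projections gives vectors
\begin{equation}\label{eq:onb}
\xi_1,\dots,\xi_K\in Q_{i,n}\cH\quad\text{with}\quad E(\xi_j^*\xi_k)=\delta_{jk}p .
\end{equation}
Let $z_i\in Z$ be the indicator of the set where $D_{i,n}/n^2\to\infty$.

\emph{If $z_1z_2\ne0$, then the product is branching.} Put $\gamma=\rho(z_1z_2)/2$. Given an integer $K_0$, choose $L$ and a projection $p\in Z$ with $\rho(p)>\gamma$ such that $D_{i,L}\ge Kp$ for both $i$, where $K=K_0L^2$. Approximate the vectors \eqref{eq:onb} in $2$-norm by $v_k\in W^i_1+\dots+W^i_L$. Their Gram matrix $G$ is $L^1$-close to $p\otimes1_K$. Multiply the row $(v_k)$ on the right by $\min(1,G^{-1/2})$. Its Gram matrix becomes $\min(G,1)$, which is still $L^1$-close to $p\otimes 1_K$ because $\|(G-1)_+\|_1\le\|G-p\otimes1_K\|_1$.

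Let $(w_\mu)$ consist of the homogeneous components of the elements $K^{-1/2}v_k$. Its Gram matrix is block diagonal, with positive blocks that sum to $\min(G,1)/K$. So it is at most $1/K$. Since $\rho$ is a trace, this also gives $\sum\|E(rw_\mu)\|_2^2\le\|r\|_2^2/K$. Thus (B2) and (B3) hold for large $K_0$. The elements $\omega_i=\sum E(w_\mu^*w_\mu)\le1$ are $L^1$-close to $p$ for $i=1,2$, so (B1) holds with $\beta=\omega_1-(\omega_1-\omega_2)_+$.

In case (2), dimensions over $N$ are multiplicative under relative tensor products. Hence $D_{i,n}$ grows at least exponentially, and $z_1=z_2=1$.

Consider case (3). There is a finite set $S$ of unitaries in $A_1\cup A_2$, containing $1$, such that $\Phi=|S|^{-1}\sum_{u\in S}\operatorname{Ad}u$ has norm $\lambda<1$ on $L^2(\Tr)$. Otherwise there would be almost invariant unit vectors, and they would give an $A$-central state. Put $\sigma_n=\Phi^n(e_N)$ and $\omega_{i,n}=\Tr_Z(Q_i\sigma_n)=\Tr_Z(Q_{i,n}\sigma_n)$. Then $\Tr_Z(\sigma_n)=1$ and $\|\sigma_n\|_{2,\Tr}\le\lambda^n$.

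The projection $Q_i$ commutes with $A_\bi$, and $Q_i+e_N$ commutes with $A_i$. So $\|u^*Q_iu-Q_i\|_{2,\Tr}\le2$ for $u\in S$, and $\|\omega_{i,n+1}-\omega_{i,n}\|_1\le2\lambda^n$. The limits $\omega_{i,\infty}$ sum to $1$, since $\Tr(e_N\sigma_n)\le\lambda^n$. If $p_n$ is the indicator of $\{D_{i,n}\le n^3\}$, the Cauchy--Schwarz inequality gives $\rho(p_n\omega_{i,n})\le n^{3/2}\lambda^n$. Hence $\sum_n\rho(p_n\omega_{i,\infty})<\infty$. By the Borel--Cantelli lemma, $\omega_{i,\infty}$ is supported under $z_i$. Therefore $z_1\vee z_2=1$.

Let $a\in A_i^\circ$ and suppose that $D_{\bi,n}\ge Kp$. Multiplying the corresponding vectors \eqref{eq:onb} on the right by $a$ gives vectors in $Q_{i,n+1}\cH$ with Gram matrix $E(a^*pa)\otimes1_K$. So $KE_Z(a^*pa)\le\|a\|^2D_{i,n+1}$. Apply this with $K=K_0n^2$, where $p$ is the indicator of the set on which $D_{\bi,n}\ge K_0n^2$ for all $n\ge n_0$. Letting $n$, $n_0$ and $K_0$ tend to infinity in this order shows that $E_Z(a^*z_\bi a)$ is supported under $z_i$. Thus $z_\bi A_i^\circ(1-z_i)=0$. If $z_1z_2$ were zero, then $z=z_2$ would be a projection of the excluded kind. So $z_1z_2\ne0$.
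\end{proof}

\subsection{Comparison along the tree}

We first show that if $y$ has small $\ell^1$-norm, then $yP_1$ is close to $A$ away from a small part of $B$.

\begin{lemma}\label{lem:hardy}
Let $e\in B_+$ and $y\in\cA_0e$. There is a positive $b\in eBe$ with $\rho(b)\le2\|y\|_{\ell^1}^2$ such that
\[
\dist(ycP_1,A)^2\le\|c^*bc\|\qquad\text{for all }c\in B .
\]
\end{lemma}

\begin{proof}
Write $y=y'+y''$ with $y'\in B\oplus W^1$ and $y''\in W^2$. Put
\[
\Delta=yP_1-y''=y'P_1-y''P_2 .
\]
Let $\lambda_l=\|y_l\|_2/\|y\|_{\ell^1}$ and omit the indices with $y_l=0$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:words}(1), $|y'P_1|^2\le\sum_l\lambda_l^{-1}E(y_l'^*y_l')$. The same holds for $y''P_2$. Hence $\Delta^*\Delta\le b:=2\sum_l\lambda_l^{-1}E(y_l^*y_l)$. Finally, $ycP_1-y''c=\Delta c$.
\end{proof}

If $A$ is simple and $h\in A_+$ is nonzero, there are a self-adjoint $h_0\in\cA_0$ and finitely many $z_p\in\cA_0$ such that
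\begin{equation}\label{eq:h0}
h_0\le h\qquad\text{and}\qquad\sum_pz_p^*h_0z_p\ge1 .
\end{equation}
Indeed, choose $h_0\le h$ with $(h_0)_+\ne0$, solve $\sum z_p^*h_0z_p=2$ with $z_p\in(h_0)_+A$, and approximate.

\begin{proposition}\label{prop:tree}
Suppose that $A$ is simple and branching. There is $\gamma_0>0$ such that every nonzero $h\in A_+$ admits $e\in B_+$ with $d_\rho(e)>\gamma_0$ and the following property. For every $\ee>0$ there is $\eta>0$ such that
\[
y\in\overline{Ae},\quad\dist(yP_1,A)^2\le\eta\quad\Longrightarrow\quad(yy^*-\ee)_+\precsim h^{\oplus2}.
\]
\end{proposition}

\begin{proof}
Define a seminorm on $\mathbb B(\cH)$ by
\[
[T]=\inf\{\rho(b):b\in B_+,\ \operatorname{Re}(\lambda T)\le b\text{ for all }\lambda\in\T\}.
\]
If $S^*S\le b$ and $T^*T\le b'$ with $b,b'\in B$, then $[S^*T]\le\rho(b)^{1/2}\rho(b')^{1/2}$. In particular, $[\zeta P_i]=[P_i\zeta^*]\le\|\zeta\|_2$ for $\zeta\in W_m^i$.

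Fix $i$ and $a\in\cA_0$, and take $r_j,r_j'$ from Lemma \ref{lem:words}(3). Let $(w_\mu)$ satisfy (B1)--(B3) for a tolerance $\ee_0$ and a set $F$ containing the $r_j'$. Put $v=\sum g_\mu w_\mu$, and let $v'=\sum g'_\mu w_\mu$ be either $v$ or an independent copy of $v$. We claim that
\begin{equation}\label{eq:conc}
\EE\big[P_i\big(v^*av'-\EE(v^*av')\big)P_i\big]\le C_a\ee_0,
\end{equation}
where $C_a$ depends only on $a$.

Let $a$ have length at most $R$. For $w\in W_l^i$ and $|d|\le R$, let $T_dw$ be the component of $aw$ in $W^i_{l+d}$, taken to be zero if $l+d\le0$. Then
\[
av'=\sum_{|d|\le R}\sum_\nu g_\nu'\,T_dw_\nu+\sum_jr_jE(r_j'v').
\]
We have $|vP_i|^2\le L\,E(v^*v)$. So (B1) and (B3) give $\EE[P_iv^*r_jE(r_j'v')P_i]\le\|r_j\|\ee_0$, and centering at most doubles this bound.

For fixed $d$, the centered contribution of the first sum is $\sum\bar g_\mu g_\nu'P_iw_\mu^*(T_dw_\nu)P_i$, where the pairs $\mu=\nu$ are omitted if $v'=v$. Its random coefficients are orthonormal. Group the terms according to the difference $m$ between the lengths of $T_dw_\nu$ and $w_\mu$. For $m\ge0$, Lemma \ref{lem:words}(2) shows that the group has the form $\zeta P_i$, where $\zeta\in W_m^i$ and
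\[
\EE\|\zeta\|_2^2\le\frac{\ee_0^2}{L^2}\sum_\nu\|T_dw_\nu\|_2^2\le\frac{\ee_0^2\|a\|^2}{L^2}.
\]
The Gram matrix of $(T_dw_\nu)$ is at most $\|a\|^2\ee_0^2/L^2$, so for $m<0$ the same bound holds for the adjoint of the group. There are at most $(2R+1)(2L+2R+1)$ pairs $(d,m)$. This proves \eqref{eq:conc}.

Now take $h_0,z_p$ as in \eqref{eq:h0}. Put $u_i=\sum_pz_pv_p$, where the $v_p$ are independent copies of $v$. By (B1) and Lemma \ref{lem:words}(1), $\EE(P_iu_i^*h_0u_iP_i)\ge\beta P_i$. Apply \eqref{eq:conc} to the elements $a=z_p^*h_0z_q$, for both values of $i$. For suitable $F$ and small $\ee_0$, we get realizations $u_i\in A$ and elements $b_i\in B_+$ with $\rho(b_i)<\gamma/4$ such that $P_iu_i^*hu_iP_i\ge(\beta-b_i)P_i$. Hence
\[
T:=\sum_{i=1,2}P_iu_i^*hu_iP_i\ge\beta-b_1-b_2 .
\]
Put $\gamma_0=\gamma/4$ and $e=(\beta-b_1-b_2-\gamma_0)_+$. Then $e\le1$, $d_\rho(e)\ge\rho(e)>\gamma_0$, and $eTe\ge\gamma_0e^2$.

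Let $y\in\overline{Ae}$ with $\dist(yP_1,A)^2\le\eta$. As $yP_2=y-yP_1$, there are $a_i\in A$ with $\|yP_i-a_i\|^2\le2\eta$. Then
\[
\gamma_0\,yy^*\le yTy^*\le\sum_{i=1,2}\big(2a_iu_i^*hu_ia_i^*+4\eta\|u_i^*hu_i\|\big),
\]
which gives the conclusion for small $\eta$.
\end{proof}

\subsection{From small trace to small $\ell^1$-norm}\label{sec:iteration}

The next proposition does not use branching.

\begin{proposition}\label{prop:iteration}
Suppose that $A$ is simple and has no tracial state other than $\rho$. For every nonzero $h\in A_+$ there is $\delta_0>0$, equal to $2$ if $\rho$ is not a trace, with the following property. Let $k\in\cA_0$ be self-adjoint with $d_\rho(k_+)<\delta_0$, and let $k_0=(k-\ee)_+$ for some $\ee>0$. Then for every $\eta>0$ and finite $F\subset\cA_0$ there are $\tilde h\in A_+$ and a self-adjoint $x\in\cA_0$ such that
\[
\tilde h\precsim h,\qquad k_0^2\le k_0(\tilde h+x^2)k_0,\qquad\|xr\|_{\ell^1}<\eta\quad(r\in F).
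\]
\end{proposition}

\begin{proof}[Proof when $\rho$ is not a trace]
Here $A$ has no tracial state. By Lemma \ref{lem:avg}(1) and approximation, there are $u_j\in\cA_0$ with $1\le\sum u_j^*u_j\le2$ and $\sum u_ju_j^*\le1/8$. Take $h_0,z_p$ as in \eqref{eq:h0}, and let $y_\mu$ run over the products $z_pu_{j_1}\cdots u_{j_n}$. Put $s=\sum g_\mu y_\mu$ and $x=\EE(s^*h_0s)-s^*h_0s$. Since $\EE(s^*h_0s)\ge1$ and $x\le(1+x^2)/2$, we have $1\le2s^*hs+x^2$. Moreover,
\[
\EE(x^2)\le\sum_{\mu,\nu}y_\nu^*h_0y_\mu y_\mu^*h_0y_\nu\le C4^{-n}
\]
for a constant $C$. As $x$ has length $O(n)$, it follows that $\EE\|xr\|_{\ell^1}^2=O(n4^{-n})$ for $r\in F$. Take $n$ large, choose a suitable realization, and put $\tilde h=2s^*hs$.
\end{proof}

For the rest of this subsection $\rho$ is a trace. We need two derivations. Let $\tilde M$ be the tracial free product, amalgamated over $N$, of $M$ and two copies of $N\otimes L(\mathbb Z/2)$. Let $S_1,S_2$ be the symmetries generating the two copies of $L(\mathbb Z/2)$. There is a $*$-derivation $\partial\colon\cA_0\to\tilde M$ with $\partial a=\mathrm i[S_j,a]$ for $a\in A_j$, and
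\[
\|\partial x\|_2^2=2\sum_ll\,\|x_l\|_2^2 .
\]
Indeed, the Leibniz rule sends a reduced word of length $l$ to a sum of $2l$ reduced words of distinct patterns, each obtained by inserting one symmetry. Such an insertion preserves inner products. This proves the formula on the algebraic amalgamated free product, and the formula shows that $\partial$ descends to $\cA_0$.

The second derivation is $\partial'x=\mathrm i[\Lambda,x]\in\mathbb B(\cH)$, where $\Lambda$ multiplies words of length $l$ by $l$. The commutator is bounded because a letter changes length by at most one. Evaluating it at $1\in\cH$ gives $\sum l^2\|x_l\|_2^2\le\|\partial'x\|^2$.

Both derivations are closable, since $\Lambda^{1/2}$ and $\Lambda$ are self-adjoint. So the completion $\cA$ of $\cA_0$ in the norm $\|x\|+\|\partial x\|+\|\partial'x\|$ is a Banach $*$-algebra contained in $A$. By the Cauchy--Schwarz inequality, for $x\in\cA$ and every integer $R\ge1$,
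\begin{equation}\label{eq:log}
\|x\|_{\ell^1}\le\|x\|_2+(1+\log R)^{1/2}\|\partial x\|_2+R^{-1/2}\|\partial'x\| .
\end{equation}

Let $X$ be a self-adjoint matrix over $\cA$. Duhamel's formula gives $\|\partial e^{\mathrm iuX}\|_p\le|u|\,\|\partial X\|_p$ for $p=4,\infty$, and the analogous operator norm bound for $\partial'$. If $\phi$ is smooth and $\phi'$ has compact support, Fourier inversion of $\phi'$ then shows that $\phi(X)$ is a matrix over $\cA$, with
\begin{equation}\label{eq:calc}
\|\partial\phi(X)\|_4\le C_\phi\|\partial X\|_4,\qquad\|\partial'\phi(X)\|\le C_\phi\|\partial'X\| .
\end{equation}
In particular, the unitaries of $\cA$ are dense in those of $A$.

\begin{lemma}\label{lem:L4}
Let $\xi\in\tilde M$, and let $(a_\lambda)$, $(b_\nu)$ be finite families in $\tilde M$ with
\[
\sum a_\lambda^*a_\lambda\le1,\quad\sum a_\lambda a_\lambda^*\le K',\quad\sum b_\nu^*b_\nu\le1,\quad\sum b_\nu b_\nu^*\le\kappa\le1 .
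\]
Then $\EE\big\|\sum g_{\lambda\nu}a_\lambda\xi b_\nu\big\|_4^4\le(1+K')\kappa\|\xi\|_4^4$.
\end{lemma}

\begin{proof}
Expanding the fourth power gives $\EE\|\sum g_\mu x_\mu\|_4^4\le\|\sum x_\mu^*x_\mu\|_2^2+\|\sum x_\mu x_\mu^*\|_2^2$. For any finite family $(c_j)$ we have $\|\sum c_j^*yc_j\|_2^2\le\|\sum c_j^*c_j\|\,\|\sum c_jc_j^*\|\,\|y\|_2^2$, by interpolation between $L^1$ and $L^\infty$. So the two terms are at most $\kappa\|\xi\|_4^4$ and $K'\kappa^2\|\xi\|_4^4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:iteration} when $\rho$ is a trace]
Replacing $h$ by a suitable smooth function of the element $h_0$ in \eqref{eq:h0}, we may assume that $h\in\cA$. By simplicity there are finitely many $c_i\in h\cA$ with $\sum c_i^*c_i$ invertible. We normalize them so that $\sum c_i^*c_i=1$, and put $K=\|\sum c_ic_i^*\|\ge1$. Let $\theta\in(0,1/16]$ be a constant, depending only on $K$, to be fixed below. Put $\delta_0=\theta/K$.

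Let $k$ and $\ee$ be as in the statement, and let $p=1_{(\ee/2,\infty)}(k)\in M$. Choose a positive $f\in\cA$, a smooth function of $k$, with $f(1-p)=1-p$ and $fk_0=0$. The element $\min(2k_+/\ee,1)\in A$ dominates $p$ and has trace less than $\delta_0$. By Lemma \ref{lem:avg}(2), there are unitaries $u_1,\dots,u_J\in\cA$ with $J^{-1}\sum u_lpu_l^*\le\delta_0$. List the elements $J^{-1/2}c_iu_l$ as $(y_j)$. Then
\begin{equation}\label{eq:y}
y_j\in h\cA,\qquad\sum y_j^*y_j=1,\qquad\sum y_jy_j^*\le K,\qquad\sum y_jpy_j^*\le\theta .
\end{equation}

Fix a smooth even function $\chi\colon\R\to[0,1]$ with $\chi(u)=1$ for $u^2\le1/2$ and $\chi(u)=0$ for $|u|\ge1$. Fix also a smooth odd function $\alpha\colon\R\to[-\pi/2,\pi/2]$ that equals $\pi/2$ on $[1/4,\infty)$. Starting from $t_0=0$, we construct $t_n\in\cA\cap\overline{hA}$ with $t_n=t_np$. The error at stage $n$ is
\[
q_n=\chi(Z_n^{1/2}),\qquad\text{where }Z_n=t_n^*t_n+4^nf^2 .
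\]
Since $Z_n(1-p)=4^n(1-p)$, we have $0\le q_n\le p$.

\emph{The inductive step.} Write $t=t_n$ and $q=q_n$. Let $t=u|t|$ be the polar decomposition, and put
\[
v=u\sin\alpha(|t|),\qquad z=\cos\alpha(|t^*|).
\]
Then $vv^*+z^2=1$ and $v^*v\le p$. The elements $v$ and $z$ are entries of $\sin\alpha(X)$ and $\cos\alpha(X)$, where $X=\left(\begin{smallmatrix}0&t\\t^*&0\end{smallmatrix}\right)$. Likewise $q$ is an entry of $\chi(X')$, where $X'$ is formed in the same way from the column $\binom{t}{2^nf}$. By \eqref{eq:calc}, all three lie in $\cA$, and for an absolute constant $C$,
\begin{equation}\label{eq:D}
\|\partial v\|_4,\ \|\partial z\|_4,\ \|\partial q\|_4\le CD_n,\qquad D_n:=\|\partial t_n\|_4+2^n\|\partial f\|_4+\sum_j\|\partial y_j\|_4 .
\end{equation}

For a word $\mu=(j_r,\dots,j_1)$ of length $r\ge1$, set
\[
a_\mu=z\,y_{j_r}v^*y_{j_{r-1}}\cdots v^*y_{j_1},\qquad b_\mu=v^*y_{j_r}v^*y_{j_{r-1}}\cdots v^*y_{j_1},
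\]
and let $b_\emptyset=1$. These play the role of augmenting paths: $y_j$ maps into the support of $h$, the part not yet occupied by $t$ is kept by $z$, and the rest is sent back under $p$ by $v^*$. By \eqref{eq:y} and induction on $r$,
\begin{equation}\label{eq:paths}
\begin{gathered}
\sum_{1\le|\mu|\le r}a_\mu^*a_\mu+\sum_{|\mu|=r}b_\mu^*b_\mu=1,\\
\sum_{|\mu|=r}b_\mu pb_\mu^*\le\theta^rp,\qquad\sum_{|\mu|=r}a_\mu pa_\mu^*\le\theta^r,\qquad\sum_{|\mu|=r}a_\mu a_\mu^*\le K\theta^{r-1}.
\end{gathered}
\end{equation}
Put $s_\mu=a_\mu q$ and $s=\sum_{1\le|\mu|\le n+1}g_\mu s_\mu$. Then $s\in\cA\cap\overline{hA}$ and $s=sp$. We will take $t_{n+1}=2(t+s)$ for a suitable realization of $s$.

By \eqref{eq:paths}, $q^2-\EE(s^*s)$ is a positive contraction of trace at most $\theta^{n+1}$. Also
\[
\EE\|s^*s-\EE(s^*s)\|_2^2\le\sum_{\mu,\nu}\|s_\mu^*s_\nu\|_2^2=\rho\Big(\big(\sum s_\mu s_\mu^*\big)^2\Big)\le2\theta\rho(q^2).
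\]
Therefore
\begin{equation}\label{eq:var}
\EE\|s^*s-q^2\|_2^2\le2\theta\rho(q^2)+\theta^{n+1}.
\end{equation}

Next, expand $\partial s$ by the Leibniz rule. Group the terms by the factor that is differentiated and by the number $r$ of letters $y_j$ to its right. Each group is a sum as in Lemma \ref{lem:L4}, with the following data, where $\lambda$ runs over nonempty words of admissible length.
\[
\begin{array}{c|c|c}
\xi&\text{left family}&\text{right family}\\ \hline
\partial q&(a_\lambda)&1\quad(r=0)\\
\partial y_j&z\text{ and }(a_\lambda v^*)&(b_\nu q)_{|\nu|=r}\\
\partial z&1&(y_jb_\nu q)_{j,\,|\nu|=r-1}\\
\partial v^*&(a_\lambda)&(y_jb_\nu q)_{j,\,|\nu|=r-1}
\end{array}
\]
Within a group, distinct terms come from distinct words $\mu$, so their coefficients are independent. By \eqref{eq:paths}, the lemma applies with $K'=2K$ and $\kappa=\theta^r$. Since $\sum_r\theta^{r/4}\le2$, the triangle inequality and \eqref{eq:D} give
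\begin{equation}\label{eq:der}
\big(\EE\|\partial s\|_4^4\big)^{1/4}\le2(1+2K)^{1/4}(3C+1)D_n .
\end{equation}

By Markov's inequality, there is a realization for which both $\|s^*s-q^2\|_2^2$ and $\|\partial s\|_4^4$ are at most three times their means. This defines $t_{n+1}$. By \eqref{eq:der},
\begin{equation}\label{eq:growth}
D_{n+1}\le C_1D_n,\qquad\text{where $C_1$ depends only on $K$.}
\end{equation}
We now fix $\theta$ so that $C_1(144\theta)^{1/4}\le1/2$.

\emph{Decay of the error.} The projection $\Pi=1_{[0,1/4]}(|t^*|)$ satisfies $\Pi s=s$ and $\|\Pi t\|\le1/4$. Hence
\[
t^*s+s^*t\ge-2|\Pi t|^2-\tfrac12s^*s\ge-\tfrac18-\tfrac12s^*s .
\]
Since $Z_n+\frac12q^2\ge\frac12$, it follows that
\[
Z_{n+1}\ge4\big(Z_n+\tfrac12s^*s-\tfrac18\big)\ge\tfrac32-2(q^2-s^*s).
\]
So the projection $Q=1_{[0,1]}(Z_{n+1})$ satisfies $Q(q^2-s^*s)Q\ge Q/4$. By \eqref{eq:var},
\[
\rho(q_{n+1}^2)\le\rho(Q)\le16\|q^2-s^*s\|_2^2\le96\,\theta\rho(q_n^2)+48\,\theta^{n+1}.
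\]
By induction, $\rho(q_n^2)\le(144\theta)^n$. Together with \eqref{eq:D} and \eqref{eq:growth}, this gives
\[
\|\partial(q_n^2)\|_2\le2\|q_n\|_4\|\partial q_n\|_4\le2CD_0\,2^{-n}.
\]

For $\partial'$ a crude bound suffices. Define $D_n'$ like $D_n$, using $\partial'$ and the operator norm. The sum defining $s$ has at most exponentially many terms in $n$, and each is a product of at most $2n+3$ contractions. By \eqref{eq:calc}, $D_{n+1}'\le C_2^{n+1}D_n'$, with $C_2$ independent of $n$. Hence $\|\partial'(q_n^2)\|\le e^{C_3n^2}$ for $n\ge1$ and some $C_3>0$. Taking $R=\lceil e^{4C_3n^2}\rceil$ in \eqref{eq:log}, we conclude that $\|q_n^2\|_{\ell^1}\to0$.

\emph{Conclusion.} We have $1\le2Z_n+q_n^4$. Approximating $\sqrt2\,q_n^2$ in the norm of $\cA$, we get self-adjoint $x^{(n)}\in\cA_0$ with $1\le4Z_n+(x^{(n)})^2$ and $\|x^{(n)}\|_{\ell^1}\to0$. Since $fk_0=0$, the required inequality holds with $x=x^{(n)}$ and $\tilde h=4t_n^*t_n\precsim h$. If $r$ has length at most $R$, then $x_lr$ has at most $2R+1$ nonzero homogeneous components. So $\|xr\|_{\ell^1}\le(2R+1)\|r\|\,\|x\|_{\ell^1}$, and it suffices to take $n$ large.
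\end{proof}

\subsection{Selflessness for amalgamated free products}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implication (1)$\Rightarrow$(2) follows from Theorem \ref{thm:char}, and (2)$\Rightarrow$(3) is trivial. Assume (3), and take $\gamma_0$ from Proposition \ref{prop:tree}.

There is $n$ such that $1\precsim e^{\oplus n}$ for all $e\in B_+$ with $d_\rho(e)>\gamma_0$. To see this, take $\delta$ from $(\mathrm C_m)$ for $\ee=\gamma_0$. If some nonzero $b\in B_+$ has $d_\rho(b)<\delta$, then $b\precsim e^{\oplus m}$ for all such $e$, and $b$ is full in $A$. Otherwise $B$ is finite dimensional. Then each $e$ dominates one of finitely many classes of minimal projections, and these are full in $A$.

Fix a nonzero $h\in A_+$. Take $e$ from Proposition \ref{prop:tree} and $\delta_0$ from Proposition \ref{prop:iteration}, and put $B_0=\overline{eBe}$.

\emph{Step 1. There is $\delta_1>0$ such that $b\precsim h^{\oplus3m}$ for all positive $b\in B_0$ with $d_\rho(b)<\delta_1$.}

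We may assume that there is a positive $k\in B_0$ of norm one with $d_\rho(k)<\delta_0$, since otherwise $\delta_1=\delta_0$ works. Put $k_0=(k-1/2)_+$, and let $\eta$ correspond to $\ee=1/4$ in Proposition \ref{prop:tree}. Choose $\tilde h$ and $x$ by Proposition \ref{prop:iteration}, with $2\|xk_0\|_{\ell^1}^2<\eta\rho(k_0^2)$. Let $b'\in B_0$ be the element given by Lemma \ref{lem:hardy} for $xk_0$.

Since $\rho(b')<\eta\rho(k_0^2)$, the element $d=(\eta k_0^2-b')_+\in B_0$ is nonzero. It satisfies $db'd+d^3=\eta\,dk_0^2d$. Rescale $d$ so that $c=k_0d$ has norm one. Then $\|db'd\|\le\eta$, so $\dist(xcP_1,A)^2\le\eta$. Proposition \ref{prop:tree} gives $(c^*x^2c-1/4)_+\precsim h^{\oplus2}$. As $c^*c\le c^*\tilde hc+c^*x^2c$, we obtain
\[
c_0:=(c^*c-1/4)_+\precsim h^{\oplus3}.
\]
The element $c_0\in B$ is nonzero, so $d_\rho(c_0)>0$. Now $(\mathrm C_m)$ provides $\delta_1$.

\emph{Step 2. If $a\in A_+$ and $d_\rho(a)<\delta_0$, then $a\precsim h^{\oplus n'}$, where $n'=1+n(2+3m)$.}

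Given $\ee>0$, choose a self-adjoint $k\in\cA_0$ with $a-\ee\le k\le a$, and put $k_0=(k-\ee)_+$. Then $(a-2\ee)_+\precsim k_0$. Also $d_\rho(k_+)<\delta_0$: in the tracial case because $k_+\precsim a$, and otherwise because $\delta_0=2$. It suffices to show that $k_0\precsim h^{\oplus n'}$.

Since $1\precsim e^{\oplus n}$, there are $r_1,\dots,r_n\in\cA_0e$ with $\sum r_jr_j^*\ge1$. Let $\eta$ correspond to the tolerance $1/(2n)$ in Proposition \ref{prop:tree}. Choose $\tilde h$ and $x$ by Proposition \ref{prop:iteration} so that the elements $y_j=xr_j$ satisfy $4\|y_j\|_{\ell^1}^2<\eta\delta_1$. Let $b_j\in B_0$ be given by Lemma \ref{lem:hardy} for $y_j$. Put $f_j=\phi(b_j)$, where $\phi$ is continuous with values in $[0,1]$, vanishes on $[0,\eta/2]$ and equals $1$ on $[\eta,\infty)$.

We have $d_\rho(f_j)\le2\rho(b_j)/\eta<\delta_1$, so $f_j\precsim h^{\oplus3m}$ by Step 1. We also have $\dist(y_j(1-f_j)^{1/2}P_1,A)^2\le\eta$, so
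\[
h_j:=\big(y_j(1-f_j)y_j^*-\tfrac1{2n}\big)_+\precsim h^{\oplus2}.
\]
Since $x^2\le\sum y_jy_j^*\le\frac12+\sum(h_j+y_jf_jy_j^*)$, we conclude that
\[
\tfrac12k_0^2\le k_0\Big(\tilde h+\sum_j(h_j+y_jf_jy_j^*)\Big)k_0\precsim h^{\oplus n'}.
\]

\emph{Step 3. Conclusion.} The number $n'$ does not depend on $h$. By Glimm's lemma, Step 2 therefore improves to the following statement.
\begin{itemize}
\item[$(*)$] For every nonzero $h\in A_+$ there is $\delta>0$, equal to $2$ if $\rho$ is not a trace, such that $a\precsim h$ for all $a\in A_+$ with $d_\rho(a)<\delta$.
\end{itemize}
If $\rho$ is not a trace, then $(*)$ with $a=1$ shows that $A$ is purely infinite, and Theorem \ref{thm:char} applies.

If $\rho$ is a trace, it remains to prove strict comparison. Let $a,b\in M_l(A)_+$ with $d_\rho(a)<d_\rho(b)$. Choose a positive $c$ of norm one in $\overline{bM_l(A)b}$ with $d_\rho(c)<d_\rho(b)-d_\rho(a)$. Put $f=\min(2c,1)$ and $b'=(1-f)b(1-f)$. Then $d_\rho(b')\ge d_\rho(b)-d_\rho(c)>d_\rho(a)$. Moreover $b'$ is orthogonal to $(c-1/2)_+$, and both lie in $\overline{bM_l(A)b}$. Hence $b'\oplus h^{\oplus l}\precsim b$ for some nonzero $h\in A_+$.

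Since the trace is unique, $M_l(M)$ is a finite factor. So the support of $a$ is subequivalent to $1_{(\kappa,\infty)}(b')$ for some $\kappa>0$, and $a=v^*b'v$ for some $v\in M_l(M)$. By Kaplansky's density theorem, we can choose $v\in M_l(A)$ such that $\Delta=|a-v^*b'v|$ has arbitrarily small trace. Given $\ee>0$, put $k_j=(l\Delta_{jj}-\ee)_+$. Then $d_\rho(k_j)\le l\rho(\Delta_{jj})/\ee$, so by $(*)$ we may assume that $k_j\precsim h$ for all $j$. Since $\Delta\le l\diag(\Delta_{jj})$,
\[
a\le v^*b'v+\diag(k_1,\dots,k_l)+\ee .
\]
Thus $(a-\ee)_+\precsim b'\oplus h^{\oplus l}\precsim b$ for every $\ee>0$, and $a\precsim b$. By Theorem \ref{thm:char}, $(A,\rho)$ is selfless.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
In case (1), $d_\rho$ is bounded below on $B_+\setminus\{0\}$, so $(\mathrm C_1)$ is trivial. In case (2), it follows from Theorem \ref{thm:char} applied to $D$.

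In case (3), normalize $b$ so that $E(b^*b)=1$. Take $x\in B$ with $\rho(x)=0$ and $\rho(x^*x)=1$. The pair $(a,xa)$ has Gram matrix $1$. So $d_1\ge2$ and $d_2\ge1$, and the product is branching.

To check $(\mathrm C_1)$, let $k,c\in B_+$ with $d_\rho(k)<\delta$ and $d_\rho(c)>\ee$. Replacing $c$ by a Cuntz equivalent element, we may assume that $c\le1$ and $\rho(c)>\ee$. The element $S=c^{1/2}ab$ satisfies $P_2S^*SP_2=\rho(c)P_2$. If $p\in\mathbb B(\cH)$ is the support projection of $k$, then $P_1a^*paP_1=d_\rho(k)P_1$. So every unit vector $\xi\in p\cH$ satisfies
\[
\|Sa^*\xi\|\ge\sqrt{\ee(1-\delta)}-\|b\|\sqrt\delta=:\kappa .
\]
For small $\delta$ we have $\kappa>0$, and then $\kappa^2k^2\le kaS^*Sa^*k\precsim c$.

Finally, suppose that $a$ and $b$ are unitaries centralizing $\rho$. We show by Powers averaging that $0$ lies in the closed convex hull of the unitary conjugates of each $y\in\cA_0\cap\ker\rho$. As $\rho$ is faithful, this implies that $A$ is simple and has no other tracial state.

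Put $g=ab$ and $P=P_2$. Then $gP=PgP$, and
\begin{equation}\label{eq:g}
Pg^*xgP=\rho(x)P\qquad(x\in B).
\end{equation}
Fix a unitary $u\in B$ with $\lambda=|\rho(u)|<1$. Choose $n\ge2$ such that $2n$ exceeds the length of $y$, and put $y'=g^{-n}yg^n$. Then $\rho(y')=0$ and $yg^n\in W^2$. By Lemma \ref{lem:words}, $Py'P$ is the sum of $E(y')P$ and finitely many terms $\zeta P$ or $P\zeta^*$, with $\zeta\in W^2_{2m}$ and $1\le m<n$.

Let $w=(g^{n-1}ug)^l$. Repeated use of \eqref{eq:g} gives $Pw^*E(y')wP=0$ and $\|Pw^*\zeta wP\|\le\lambda^{l-1}\|\zeta\|$. For the second estimate, note that a shift by $m$ pairs at least $l-1$ of the letters $u$ with the letter $1$. So for large $l$, the element $y''=w^*y'w$ has $\|Py''P\|$ arbitrarily small.

For $1\le j\le J$, put $v_j=g^{jl}(ug)^lg^{(J-j)l}$. By \eqref{eq:g}, $\|Pv_i^*v_jP\|\le\lambda^{2l}$ for $i\ne j$. Hence $\sum v_jPv_j^*\le2$ for large $l$. Since $aP_1a^*\le P$ and $y''=Py''P+P_1y''+Py''P_1$, the Cauchy--Schwarz inequality gives
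\[
\Big\|\frac1J\sum_jv_jay''a^*v_j^*\Big\|\le\|Py''P\|+2\|y\|\sqrt{2/J}.
\]
Taking first $J$ and then $l$ large completes the proof.
\end{proof}

\subsection{Selflessness for HNN extensions}

\begin{proof}[Proof of Theorem \ref{thm:hnn}]
The canonical state of $H$, still denoted by $\rho$, is faithful \cite[Section 3.2]{GKPT}. Necessity follows from Theorem \ref{thm:char}.

For the converse, let $w\in H$ be the unitary implementing $\theta$. Ueda \cite{Ued} showed that $M_2(H)$ is the reduced free product of
\[
A_1=M_2(C)\qquad\text{and}\qquad A_2=\begin{pmatrix}B_{-1}&wB_1\\B_1w^*&B_1\end{pmatrix},
\]
amalgamated over the diagonal $B=B_{-1}\oplus B_1$, with respect to the natural expectations. These preserve $\mathrm{tr}\otimes\rho$. The unitary $we_{12}+w^*e_{21}$ shows that $d_2\ge1$. By hypothesis, there are finitely many diagonal $x_j\in A_1^\circ$ with $\sum E(x_j^*x_j)$ invertible. Small multiples of these, together with $e_{12}+e_{21}$, show that $d_1>1$. So the product is branching.

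The algebra $M_2(H)$ is simple and has no tracial state other than $\mathrm{tr}\otimes\rho$. Since $w$ conjugates $B_1$ onto $B_{-1}$ and $\theta$ preserves $\rho$, condition $(\mathrm C_1)$ for $B_1\subset H$ gives $(\mathrm C_2)$ for $B\subset M_2(H)$. By Theorem \ref{thm:main}, $M_2(H)$ is selfless. The properties listed in Theorem \ref{thm:char} pass from $M_2(H)$ to $H$, so $H$ is selfless.
\end{proof}

\begin{thebibliography}{FHMS26}

\bibitem[ACW26]{ACW} T. Amrutam, E. Chen and M. Wasilewski, \emph{Spectral gap, rapid decay, and selflessness}, arXiv:2612.23190.

\bibitem[AGKP25]{AGKP} T. Amrutam, D. Gao, S. Kunnawalkam Elayavalli and G. Patchell, \emph{Strict comparison in reduced group $C^*$-algebras}, Invent. Math. 242 (2025), 639--657.

\bibitem[Avi82]{Avi} D. Avitzour, \emph{Free products of $C^*$-algebras}, Trans. Amer. Math. Soc. 271 (1982), 423--435.

\bibitem[DZ23]{DZ} T. Downarowicz and G. Zhang, \emph{Symbolic extensions of amenable group actions and the comparison property}, Mem. Amer. Math. Soc. 281 (2023).

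\bibitem[FHMS26]{FHMS} F. Flores, B. Hayes, A. Manzoor and C. Schafhauser, \emph{Selflessness with respect to a family of traces}, arXiv:2612.40162.

\bibitem[FKOP25]{FKOP} F. Flores, M. Klisse, M. \'O Cobhthaigh and M. Pagliero, \emph{Selfless reduced free products and graph products of $C^*$-algebras}, arXiv:2510.24675.

\bibitem[GKPT26]{GKPT} D. Gao, S. Kunnawalkam Elayavalli, G. Patchell and L. Teryoshin, \emph{Selfless reduced amalgamated free products and HNN extensions}, arXiv:2604.06982.

\bibitem[Gou26]{Gou} M. Gould, \emph{The selfless dichotomy}, arXiv:2606.09654.

\bibitem[Haa14]{Haa} U. Haagerup, \emph{Quasitraces on exact $C^*$-algebras are traces}, C. R. Math. Acad. Sci. Soc. R. Can. 36 (2014), 67--92.

\bibitem[HZ84]{HZ} U. Haagerup and L. Zsid\'o, \emph{Sur la propri\'et\'e de Dixmier pour les $C^*$-alg\`ebres}, C. R. Acad. Sci. Paris S\'er. I Math. 298 (1984), 173--176.

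\bibitem[Has16]{Has} K. Hasegawa, \emph{Bass--Serre trees of amalgamated free product $C^*$-algebras}, arXiv:1609.08837.

\bibitem[HKPR25]{HKPR} B. Hayes, S. Kunnawalkam Elayavalli, G. Patchell and L. Robert, \emph{Selfless inclusions of $C^*$-algebras}, arXiv:2510.13398.

\bibitem[HKR25]{HKR} B. Hayes, S. Kunnawalkam Elayavalli and L. Robert, \emph{Selfless reduced free product $C^*$-algebras}, arXiv:2505.13265.

\bibitem[Iva11]{Iva} N. A. Ivanov, \emph{On the structure of some reduced amalgamated free product $C^*$-algebras}, Internat. J. Math. 22 (2011), 281--306.

\bibitem[KR14]{KR} E. Kirchberg and M. R{\o}rdam, \emph{Central sequence $C^*$-algebras and tensorial absorption of the Jiang--Su algebra}, J. Reine Angew. Math. 695 (2014), 175--214.

\bibitem[KP26]{KP} M. Klisse and M. Pagliero, \emph{A new characterisation of selflessness}, arXiv:2610.32395.

\bibitem[LN11]{LN} R. Lyons and F. Nazarov, \emph{Perfect matchings as IID factors on non-amenable groups}, European J. Combin. 32 (2011), 1115--1125.

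\bibitem[McC94]{McC} K. McClanahan, \emph{Simplicity of reduced amalgamated products of $C^*$-algebras}, Canad. J. Math. 46 (1994).

\bibitem[MR17]{MR} T. Mei and \'E. Ricard, \emph{Free Hilbert transforms}, Duke Math. J. 166 (2017), 2153--2182.

\bibitem[Oza25]{Oza} N. Ozawa, \emph{Proximality and selflessness for group $C^*$-algebras}, arXiv:2508.07938.

\bibitem[Pet09]{Pet} J. Peterson, \emph{$L^2$-rigidity in von Neumann algebras}, Invent. Math. 175 (2009), 417--433.

\bibitem[RX06]{RX} \'E. Ricard and Q. Xu, \emph{Khintchine type inequalities for reduced free products and applications}, J. Reine Angew. Math. 599 (2006), 27--59.

\bibitem[Rob25]{Rob1} L. Robert, \emph{Selfless $C^*$-algebras}, Adv. Math. 478 (2025), Paper No. 110409.

\bibitem[Rob26]{Rob2} L. Robert, \emph{Strict comparison and selflessness}, arXiv:2609.15776.

\bibitem[Ser80]{Ser} J.-P. Serre, \emph{Trees}, Springer, 1980.

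\bibitem[Ued08]{Ued} Y. Ueda, \emph{Remarks on HNN extensions in operator algebras}, Illinois J. Math. 52 (2008), 705--725; see also arXiv:math/0601706.

\bibitem[Vil99]{Vil} J. Villadsen, \emph{On the stable rank of simple $C^*$-algebras}, J. Amer. Math. Soc. 12 (1999), 1091--1102.

\bibitem[Voi85]{Voi} D. Voiculescu, \emph{Symmetries of some reduced free product $C^*$-algebras}, Lecture Notes in Math. 1132, Springer, 1985, 556--588.

\end{thebibliography}

\end{document}
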